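\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Af}{\mathbf{A}_{\rm f}}
\newcommand{\LAM}{\mathbf{\Lambda}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\SL}{\operatorname{SL}}
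\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}

\title{Borcherds products and pullbacks of the Borcherds $\Phi$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the pullbacks of the Borcherds $\Phi$-function generate, up to powers and constants,
all Borcherds products of a rational quadratic space of signature $(2,n)$ if and only if $n\le 2$.
For $n=3$ we determine which products they generate.
\end{abstract}

\maketitle

\section{Introduction}

The difference $j(\tau)-j(\tau')$ of two values of the elliptic modular function is the prototype of the
{\em Borcherds products} \cite{B95}, \cite{B98}, the automorphic forms on domains of type IV obtained by lifting
weakly holomorphic modular forms. Another such product is the {\em Borcherds $\Phi$-function} \cite{B96}.
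It has weight $4$, it lives on the period domain $\Omega^+_\LAM$ of the Enriques lattice
$\LAM=\UU(2)\oplus\UU\oplus\EE_8(2)$, and its divisor is the sum of the hyperplanes orthogonal to the roots
(the vectors of norm $-2$). In this paper we find the dimensions in which this single form generates all Borcherds products.

A very general Kummer surface ${\rm Km}(E_\tau\times E_{\tau'})$ has $15$ conjugacy classes $\gamma$ of
fixed-point-free involutions, $6$ odd and $9$ even. Evaluating $\Phi$ at the periods of the quotients gives
functions $\Phi_\gamma(\tau,\tau')$, defined up to sign. Kawaguchi, Mukai and Yoshikawa \cite[Th.~1.1]{KMY} proved
\begin{equation}
\label{eq:KMY}
2^{-96}\bigl(j(\tau)-j(\tau')\bigr)^{12}
=\frac{\prod_{\gamma\,{\rm odd}}\Phi_\gamma(\tau,\tau')^6}{\prod_{\gamma\,{\rm even}}\Phi_\gamma(\tau,\tau')^4},
\end{equation}
and asked what other lattice embeddings would yield \cite[Problem~1]{KMY}.

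Let $V$ be a rational quadratic space of signature $(2,n)$, $n\ge1$, with domain $\Omega_V^+$.
Let $\iota\colon V\to\LAM\otimes\QQ$ be a linear map which multiplies the form by a positive number and sends
$\Omega_V^+$ into $\Omega_\LAM^+$. If no root of $\LAM$ is orthogonal to $\iota(V)$, we call $\Phi\circ\iota$ a
{\em pullback} of $\Phi$. It is the value of $\Phi$ on a family of Enriques surfaces whose very general $K3$ cover
has transcendental lattice $\iota(V)\cap\LAM$. Quasi-pullbacks are not admitted.
We call an automorphic form $\Psi$ on $\Omega_V^+$ a {\em $\Phi$-monomial} if
\begin{equation}
\label{eq:monomial}
\Psi^e=C\prod_i(\Phi\circ\iota_i)^{e_i}
\end{equation}
for finitely many pullbacks, integers $e>0$ and $e_i$, and a constant $C\ne0$.
Thus \eqref{eq:KMY} exhibits one Borcherds product as a $\Phi$-monomial. Our main result is the following.

\begin{theorem}
\label{thm:main}
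Let $V$ be any rational quadratic space of signature $(2,n)$, $n\ge1$.
Every Borcherds product on $\Omega_V^+$ is a $\Phi$-monomial if and only if $n\le2$.
\end{theorem}

The level is arbitrary and $V$ may be anisotropic. So a formula \eqref{eq:monomial} exists for every Borcherds product
on a modular curve, a Shimura curve, a product of modular curves or a Hilbert modular surface. Examples are the Hilbert class
polynomials in $j$ \cite{B95}, the modular polynomials in $j(\tau),j(\tau')$, and the products of \cite{Sch} and \cite{BB}.

For $n\ge3$ the obstruction comes from modular forms of weight $n/2-1$. For $n=3$, the largest dimension of a family of
projective Kummer surfaces, we show that there is no other obstruction (Theorem~\ref{thm:criterion}).
For the moduli space of $(1,t)$-polarized abelian surfaces the answer is as follows.

\begin{theorem}
\label{thm:para}
Let $t$ be a positive integer. Every Borcherds product of the lattice $\UU\oplus\UU\oplus\langle-2t\rangle$ is a
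$\Phi$-monomial if and only if $t$ is $1$ or a power of a prime.
\end{theorem}

We also compute the individual factors of \eqref{eq:KMY}, as requested in \cite[Problems~1 and~3]{KMY}.
Let $\theta_2,\theta_3,\theta_4$ be the Jacobi theta constants, and put
$(u_1,u_2,u_3)=(\theta_2^4,-\theta_3^4,\theta_4^4)$, $\lambda=\theta_2^4/\theta_3^4$ and $\Delta=\eta^{24}$.
For even $\gamma$, the $\Phi_\gamma^2$ are the nine products $\theta_a(\tau)^{16}\theta_b(\tau')^{16}$ \cite[Cor.~7.6]{KMY18}.

\begin{theorem}
\label{thm:explicit}
For odd $\gamma$, the $\Phi_\gamma^2$ are the six functions
\[
\bigl(u_1(\tau)u_b(\tau')-u_2(\tau)u_a(\tau')\bigr)^4\qquad(1\le a,b\le3,\ a\ne b).
\]
In particular, $(\lambda(\tau)-\lambda(\tau'))^4=\Phi_\gamma^2/\Phi_\delta^2$ for one odd $\gamma$ and one even $\delta$, and
\[
\prod_{\gamma\,{\rm odd}}\Phi_\gamma=\pm2^{16}\Delta(\tau)^2\Delta(\tau')^2\bigl(j(\tau)-j(\tau')\bigr)^2.
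\]
\end{theorem}

Ma \cite{Ma} showed that a quasi-pullback of a Borcherds product is the lift of the original input contracted with a theta series.
Theorem~\ref{thm:main} concerns the converse for a fixed form. Borcherds' embedding trick \cite[Sect.~8]{B98} also obtains a product
from larger domains, but there the forms upstairs depend on the given product.

The proof for $n\le2$ has three parts. Let $f$ be the form of weight $-4$ whose lift is $\Phi$.
First, the pullbacks account for all inputs which are a rational translate of $f$ times a theta series.
This uses an argument of Nebe--Rains--Sloane \cite[Ch.~5]{NRS}, and Kneser's neighbors \cite{Kn} to remove roots.
Second, these theta series include all cusp forms. This is a version of Eichler's basis problem in which the level may grow
(see \cite{Wa}, \cite{Mu} for fixed level), and we derive it from Shimura's Rankin--Selberg integral \cite{Sh}.
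The third part is the main one. We apply Serre duality, as in \cite{B99}, to each translate of $f$, and compare the results
along the tree of $2$-isogenies. The restriction on the dimension appears in this comparison.

Sect.~\ref{sec:prelim} fixes the notation. Sects.~\ref{sec:pullback}, \ref{sec:theta} and \ref{sec:tree} contain the three parts above.
Theorems~\ref{thm:main}, \ref{thm:para} and \ref{thm:explicit} are proved in Sects.~\ref{sec:proof}, \ref{sec:three} and
\ref{sec:Kummer}, respectively. A lemma on unimodular lattices is deferred to the appendix.

\section{Borcherds products and the Borcherds $\Phi$-function}
\label{sec:prelim}

\subsection{Modular forms and the Weil representation}
Let $G\supset\Gamma$ be the inverse images of $\SL_2(\QQ)\supset\SL_2(\ZZ)$ in ${\rm Mp}_2(\RR)$.
The group $G$ is dense in the metaplectic cover of $\SL_2(\Af)$.
Subgroups of $\SL_2(\ZZ)$ are replaced by their inverse images, except that $\Gamma(N)$, $8\mid N$, is lifted by the theta multiplier.
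Let $S,T$ be the usual generators of $\Gamma$ and let $\Gamma_\theta=\langle S,T^2\rangle$, a conjugate of $\Gamma_0(2)$ in $\Gamma$.
We write $\Av$ for the average over a finite $\Gamma$-orbit.

For $k\in\frac12\ZZ$ and $8\mid N$, let $S_k(N)\subset M_k(N)\subset M_k^!(N)$ be the cuspidal, holomorphic and weakly holomorphic forms
of weight $k$ for $\Gamma(N)$. Their unions over $N$ are $G$-modules $S_k\subset M_k\subset M_k^!$.
We put $q=e^{2\pi i\tau}$ and write $a_m(h)$ for the coefficient of $q^m$ in $h$.

For a rational quadratic space $V$, put $x^2=\langle x,x\rangle$ and $Q(x)=-x^2/2$, and let $V(t)$ be $V$ with the form multiplied by $t$.
Let $\Scal(V)$ be the complex span of the characteristic functions of cosets of lattices, i.e., the Schwartz space of $V\otimes\Af$.
For an even lattice $L\subset V$, let $\Scal_L\subset\Scal(V)$ be the functions on $L^\vee/L$.
In the Weil representation of $G$ on $\Scal(V)$, the element $S$ acts by a multiple of the Fourier transform, and
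\begin{equation}
\label{eq:Weil}
\varphi|\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)=e^{2\pi ibQ}\varphi,\qquad
\varphi|\left(\begin{smallmatrix}a&0\\0&1/a\end{smallmatrix}\right)=a^{\dim V/2}\varphi(\,\cdot\,/a)\quad(a>0).
\end{equation}
If $W$ is negative-definite of dimension $2k$, then $\varphi\mapsto\theta_\varphi=\sum_{x\in W}\varphi(x)q^{Q(x)}$ is a $G$-map
$\Scal(W)\to M_k$, whose image we denote by $\Theta(W)$. If $V$ has signature $(2,n)$, the Siegel theta function
\[
\theta_\varphi(\tau,z)=\Ima\tau\sum_{x\in V}\varphi(x)\,e^{2\pi i(Q(x-x_z)\tau+Q(x_z)\bar\tau)}\qquad(z\in\Omega_V^+)
\]
is $G$-equivariant of weight $n/2-1$. Here $x_z$ is the projection of $x$ to the positive plane given by $z$.

\subsection{Borcherds products}
Put $\Fcal(V)=M^!_{1-n/2}\otimes\Scal(V)$ and define the linear map
\[
I(F\otimes\varphi)=I_V(F\otimes\varphi)=\int^{\rm reg}_{\Gamma\backslash\HH}\Av(F\theta_\varphi)\,d\mu,
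\]
where $d\mu$ is the hyperbolic measure. We regard $I(F\otimes\varphi)$ as a function of a very general $z\in\Omega_V^+$,
{\em modulo constants}.

The $\Gamma$-invariant elements $\FF=\sum_mc_mq^m$ of $\Fcal(V)$, with $c_m\in\Scal(V)$, are the usual vector-valued inputs.
By \cite[Th.~6.2]{B98}, the integral of $\FF$ is real analytic off the hyperplanes $x^\perp$ with $Q(x)>0$ and $c_{-Q(x)}(x)\neq0$.
Along $x^\perp$ it has a logarithmic singularity of multiplicity
\begin{equation}
\label{eq:mult}
\sum_{a\in\QQ_{>0}}c_{-Q(ax)}(ax).
\end{equation}
Suppose that the $c_m$ are integer-valued. After multiplying $\FF$ by a positive integer, we have $I(\FF)=-4\log\|\Psi\|$
for an automorphic form $\Psi$ with the multiplicities \eqref{eq:mult} (\cite[Th.~13.3]{B98}, \cite[Th.~A]{HM}).
Here $\|\cdot\|$ is the Petersson norm. Automorphic forms are meromorphic, and some power is required to be a rational section of
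a power of the Hodge bundle on an arithmetic quotient.
The $\Gamma$-invariants of $M^!_{1-n/2}\otimes\Scal_L$ are spanned by forms with integer-valued coefficients \cite{McG}.

\begin{definition}
A non-zero automorphic form $\Psi$ on $\Omega_V^+$ is a {\em Borcherds product} if $\log\|\Psi\|\in I(\Fcal(V))$.
It is a Borcherds product {\em of the lattice $L$} if $\log\|\Psi\|\in I(M^!_{1-n/2}\otimes\Scal_L)$.
We write $\Pcal(V)$ for the complex span of the functions $\log\|\Phi\circ\iota\|$ of all pullbacks.
\end{definition}

\begin{lemma}
\label{lem:rational}
An automorphic form $\Psi\ne0$ is a $\Phi$-monomial if and only if $\log\|\Psi\|\in\Pcal(V)$.
\end{lemma}

\begin{proof}
It suffices to see that, for automorphic forms $\Psi_i$ of weights $k_i$, the real vectors $(e_i)$ for which $\sum e_i\log\|\Psi_i\|$
is constant form a subspace defined over $\QQ$. Applying $dd^c$ gives $\sum e_ik_i=0$. Using a rational basis of the solutions of this
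equation, we may assume that the $\Psi_i$ are rational functions on one arithmetic quotient. The condition then reads
$\sum e_i\operatorname{div}\Psi_i=0$ on a smooth projective model.
\end{proof}

\begin{lemma}
\label{lem:invariance}
For $g\in G$ and $t\in\QQ_{>0}$,
\[
I(F|g\otimes\varphi|g)=I(F\otimes\varphi),\qquad I_{V(t)}(F(t\tau)\otimes\varphi)=t^{-1}I_V(F\otimes\varphi).
\]
\end{lemma}

\begin{proof}
Up to the factor $\pi/3$, $I(F\otimes\varphi)$ is the regularized mean value of $H=F\theta_\varphi$ on any modular curve on which $H$ is defined.
For very general $z$, the zeroth Fourier coefficient of $H$ at a cusp is $A\Ima\tau$ plus an exponentially small term,
with $A$ independent of $z$. Multiplying the truncation heights at the cusps by fixed numbers therefore changes the mean value by a constant.
Hence $H$ and $H\circ g$ have the same mean value modulo constants for all $g\in\GL_2^+(\QQ)$.
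Both formulas follow, since the theta function of $V(t)$ is $t^{-1}\theta_\varphi(t\tau,z)$.
\end{proof}

\subsection{The Borcherds $\Phi$-function}
\label{subsec:Phi}
Let $\II_{a,b}$ be the odd unimodular lattice with diagonal Gram matrix of signature $(a,b)$.
Following Allcock \cite{Al}, we replace $\LAM$ by $\II_{2,10}$. Indeed, $\LAM(1/2)=\UU\oplus\UU(1/2)\oplus\EE_8$ contains
$\UU\oplus\II_{1,1}\oplus\EE_8\cong\II_{2,10}$ with index $2$, and the two lattices have the same vectors of norm $-1$.
We call vectors of norm $-1$ {\em short}.

Put $\XX=\II_{2,10}\otimes\QQ$. Over each $\QQ_p$ it is a sum of hyperbolic planes, so $\XX(t)\cong\XX$ for all $t\in\QQ_{>0}$.
Every odd unimodular lattice $M\subset\XX$ is isometric to $\II_{2,10}$. It therefore carries a copy $\Phi_M$ of $\Phi$,
with simple zeros along the hyperplanes orthogonal to its short vectors. Put $\Phi_M=1$ if $M$ is even unimodular.

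The form
\[
f=16\,(\theta_2\theta_4)^{-4}=q^{-1/2}+8+\cdots
\]
has weight $-4$ for $\Gamma_\theta$, and $f|TS$ is holomorphic at $\infty$.
For unimodular $M$, the characteristic function $1_M$ is $\Gamma_\theta$-invariant.
Using the coset representatives $1,T,TS$, we see that $3\Av(f\otimes1_M)$ has integer-valued coefficients and principal part
$q^{-1/2}(1-e^{2\pi iQ})1_M$. If $M$ is even, this form is holomorphic of negative weight, hence zero.
If $M$ is odd, its multiplicities \eqref{eq:mult} are those of $\Phi_M^2$. By the Koecher principle, in both cases
\[
I_\XX(f\otimes1_M)=-\tfrac83\log\|\Phi_M\|.
\]
Up to one additive constant, this holds at every point off the divisor of $\Phi_M$.

Suppose that $\XX=V\oplus W$. For $\phi=\sum\varphi_i\otimes\psi_i\in\Scal(V)\otimes\Scal(W)=\Scal(\XX)$, put
\[
J(\phi)=I_V\Bigl(\sum f\theta_{\psi_i}\otimes\varphi_i\Bigr).
\]
We call a unimodular lattice $M\subset\XX$ {\em good} if $M\cap W$ has no short vectors.
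Since $\theta_\phi=\sum\theta_{\varphi_i}\theta_{\psi_i}$ on $\Omega_V^+$, we obtain the following case of Ma's formula:
\begin{equation}
\label{eq:restriction}
J(1_M)=-\tfrac83\log\|\Phi_M\|\big|_{\Omega_V^+}\in\Pcal(V)\qquad\text{if $M$ is good}.
\end{equation}
Every pullback arises in this way from some decomposition $\XX\cong V(t)\oplus W(t)$, and $W$ is determined by $V$ up to isometry.
Let $\Tcal\subset M_4$ be the set of non-zero multiples of the $\GL_2^+(\QQ)$-translates of $1/f$, and put
\[
\Ncal=\sum_{E\in\Tcal}E^{-1}\Theta(W)\subset M^!_{1-n/2}.
\]
Set $\Ncal=0$ if $V$ does not embed in $\XX$. By \eqref{eq:restriction} and Lemma~\ref{lem:invariance},
\begin{equation}
\label{eq:upper}
\Pcal(V)\subset I(\Ncal\otimes\Scal(V)).
\end{equation}

\section{The span of the pullbacks}
\label{sec:pullback}
In this section $n\le3$. Then $V$ embeds in $V'=\II_{2,6}\otimes\QQ$ by the Hasse--Minkowski theorem, the codimension being at least $3$.
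We fix $V\subset V'\subset\XX=V'\oplus W'$, where $W'=\II_{0,4}\otimes\QQ$, and put $W=V^\perp$.

\begin{proposition}
\label{prop:span}
If $n\le3$, then $\Pcal(V)=I(\Ncal\otimes\Scal(V))$.
\end{proposition}

Let $\Ucal\subset\Scal(\XX)$ be the span of the $1_M$ with $M$ unimodular.
The next lemma and its proof follow \cite[Ch.~5]{NRS}; see also \cite{Ho}, \cite{Bi}.

\begin{lemma}
\label{lem:invariants}
Every $\Gamma_\theta$-invariant element of $\Scal(\XX)$ lies in $\Ucal$.
\end{lemma}

\begin{proof}
The closure of $\Gamma_\theta$ is a product of local groups, so we may work over $\QQ_p$.
As $\XX\otimes\QQ_p$ is split, a local invariant $\phi$ is supported on $Z=\{x\mid x^2\in\ZZ_p\}$, is invariant under $\ZZ_p^\times$,
and equals its Fourier transform $\hat\phi$. Choose an integral lattice $K$ such that $\phi$ is a function on $K^\vee/K$.
By the first two properties, $\phi$ lies in the span $Y$ of the $1_C$, where $C$ runs over the integral lattices containing $K$.

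Put $A\psi=1_Z\hat\psi$. Then $A1_C=[C^\vee:C]^{-1/2}1_{Z\cap C^\vee}$.
The set $Z\cap C^\vee$ is the disjoint union of $C$ and of the sets $C'\smallsetminus(C+pC')$, where $C'\supsetneq C$ is integral and
$C'/C$ is cyclic. Let $e(C)$ be the number of such $C'$ with $[C':C]=p$. Modulo characteristic functions of larger integral lattices,
\[
A1_C\equiv\alpha_C1_C,\qquad\alpha_C=[C^\vee:C]^{-1/2}(1-e(C)).
\]
We have $\alpha_C<1$ unless $C$ is unimodular, in which case $A1_C=1_C$.
So the product of the operators $A-\alpha_C$ over all non-unimodular $C$ maps $Y$ into the span of the $1_C$ with $C$ unimodular.
Since $A\phi=\phi$, it multiplies $\phi$ by a non-zero scalar.
\end{proof}

\begin{lemma}
\label{lem:all}
We have $J(\Ucal)\subset\Pcal(V)$.
\end{lemma}

\begin{proof}
For $\phi\in\Ucal$, let $\rho(\phi)$ be the sum of the values of $\phi$ at the short vectors of $W$.

{\sl Step 1.}\; We find $\phi_0\in\Ucal$ with $J(\phi_0)=0$ and $\rho(\phi_0)\ne0$.
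Let $e_1,\dots,e_8$ be the standard basis of $\II_{2,6}$, with $e_1^2=e_2^2=1$.
Put $v_1=e_1+e_3$ and $v_2=\sum_ie_i-v_1$, so that $v_1^2=0$ and $v_2^2=-4$. For $i=1,2$, let
\[
K_i=\{x\in\II_{2,6}\mid\langle x,v_i\rangle\in2\ZZ\}.
\]
Since $4\mid v_i^2$, the discriminant bilinear form of $K_i$ is the alternating form on $(\ZZ/2\ZZ)^2$.
The same holds for the even sublattice $\mathbb D_4\subset\II_{0,4}$.
Hence $K_i\oplus\mathbb D_4$ glues to a unimodular lattice $M_i$ with $M_i\cap V'=K_i$ and $M_i\cap W'=\mathbb D_4$. Put
\[
M_0=\II_{2,6}\oplus\II_{0,4},\qquad\phi_0=1_{M_0}-1_{M_1}-1_{M_2}.
\]
A vector of $\II_{2,6}$ of odd norm lies in exactly one $K_i$. Thus $(1-e^{2\pi iQ})\phi_0$ vanishes on $V'$.
Moreover, each non-zero $w$ in the projection of $M_0$, $M_1$ or $M_2$ to $W'$ lies in $\mathbb D_4^\vee$, so $Q(w)\ge1/2$.
It follows that only the short vectors of $W'$ contribute to $\rho(\phi_0)$, and $\rho(\phi_0)=8$.

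The form $\FF'=\sum_{w\in W'}fq^{Q(w)}\phi_0(\,\cdot+w)\in\Fcal(V')$ is $\Gamma_\theta$-invariant with principal part $q^{-1/2}\phi_0|_{V'}$.
So $3\Av\FF'$ has principal part $q^{-1/2}(1-e^{2\pi iQ})\phi_0|_{V'}=0$. Its weight is $-2$, so it vanishes.
The integrand of $J(\phi_0)$ is the pairing of $\Av\FF'$ with the theta function of $V'$, whence $J(\phi_0)=0$.

{\sl Step 2.}\; Let $\phi\in\Ucal$. By Step~1 we may assume $\rho(\phi)=0$.
By Lemma~\ref{lem:moving}~(2), some unimodular $M$ has exactly one pair of short vectors in $W$.
By Witt's theorem, every pair $\pm r$ of short vectors of $W$ is the pair of some $O(W)$-translate $M_r$ of $M$. Clearly $J(1_{M_r})=J(1_M)$.
The function $\phi'=\phi-\sum_{\pm r}\phi(r)1_{M_r}$ vanishes at all short vectors of $W$, and $J(\phi')=J(\phi)$ because $\rho(\phi)=0$.
By Lemma~\ref{lem:moving}~(1) and \eqref{eq:restriction}, $J(\phi')\in\Pcal(V)$.
\end{proof}

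\begin{proof}[Proof of Proposition~\ref{prop:span}]
Averaging $\phi$ over $\Gamma_\theta$ does not change $J(\phi)$. So Lemmas~\ref{lem:invariants} and \ref{lem:all} give
$I(f\,\Theta(W)\otimes\Scal(V))\subset\Pcal(V)$. We apply this to $V(t)$, whose complement is $W(t)$ and whose pullbacks are those of $V$.
By Lemma~\ref{lem:invariance}, the inclusion remains true with $f$ replaced by $f(\tau/t)|g$ for any $t\in\QQ_{>0}$ and $g\in G$.
Up to scalars, these are all the $E^{-1}$ with $E\in\Tcal$. The opposite inclusion is \eqref{eq:upper}.
\end{proof}

\section{Cusp forms and theta series}
\label{sec:theta}
In this section, $W$ is any negative-definite rational quadratic space of dimension $2k$.

\begin{lemma}
\label{lem:Eisenstein}
Assume $2k\ge5$.
\begin{enumerate}
\item For $\varphi\in\Scal(W)$, the Eisenstein series with the same constant terms as $\theta_\varphi$ lies in $\Theta(W)$.
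\item Let $K\subset W$ be an even lattice, and suppose that $\Gamma_0(N)$ acts on $1_K$ by a character $\chi$. Then
$\Ecal_N=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N)}\chi(\gamma)^{-1}\,1|_k\gamma$ lies in $\Theta(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Siegel--Weil formula \cite{We}, the Eisenstein series in (1) is a weighted average of finitely many theta series of $W$.
The functions $g\mapsto(\varphi|g)(0)$ form a non-zero subrepresentation of the finite adelic principal series with normalized parameter
$s=k-1>1$. Each local factor of this series is irreducible, since reducibility requires $|\operatorname{Re}s|\le1$,
for $\SL_2(\QQ_p)$ as well as for its metaplectic cover (cf.~\cite{Ge}). Hence every section occurs.
The section which equals $\chi$ on $\Gamma_0(N)$ and vanishes elsewhere on $\Gamma$ gives (2).
\end{proof}

\begin{proposition}
\label{prop:basis}
If $2k\ge7$, then $S_k\subset\Theta(W)$.
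\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Eisenstein}~(1), $\Theta(W)$ contains the cuspidal part of each of its elements.
If the assertion fails, there is thus a non-zero $h\in S_k(N_0)$, for some $N_0$, which is Petersson orthogonal to $\Theta(W)$.
The group $\Gamma_0^0(N_0)$ of elements which are diagonal modulo $N_0$ acts on $S_k(N_0)$ through a finite abelian group.
So we may assume that $h$ is an eigenvector, with character $\chi_h$.

Choose $m>0$ with $a_m(h)\ne0$. As $\dim W\ge4$, there is $w\in W$ with $Q(w)=m$. Let $K\subset w^\perp$ be an even lattice.
After enlarging $N_0$, the group $\Gamma_0^0(N_0)$ acts on $\sum_{x\in\ZZ}q^{mx^2}$ and on $1_K$ by characters $\chi_1$ and $\chi$.
The character $\chi_h/\chi_1\chi$ is trivial on $\Gamma(N_0)$ and on the center, so it is given by an even Dirichlet character modulo $N_0$.
Hence there is an even Dirichlet character $\epsilon$ modulo $N_0$ such that, for each multiple $R$ of $N_0$, the series
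\[
\vartheta_R=\sum_{x\in\ZZ,\ (x,R)=1}\epsilon(x)q^{mx^2}
\]
has character $\chi_h/\chi$ on $\Gamma_0^0(N)$ for sufficiently divisible $N$.

By Lemma~\ref{lem:Eisenstein}~(2) for $w^\perp$, we have $\vartheta_R\Ecal_N\in\Theta(W)$.
Since $\Gamma_0(N)=\Gamma_\infty\Gamma_0^0(N)$, we can unfold the Petersson product of $h$ and $\vartheta_R\Ecal_N$ on $\Gamma_0^0(N)$. We get
\[
\sum_{x\ge1,\ (x,R)=1}\overline{\epsilon(x)}\,a_{mx^2}(h)\,x^{2-2k}=0.
\]
By Hecke's bound the terms are $O(x^{2-k})$, which is summable because $k>3$.
Taking $R=\nu!$ and letting $\nu\to\infty$, we obtain $a_m(h)=0$, a contradiction.
\end{proof}

\section{The translates of $f$}
\label{sec:tree}

\subsection{Two pairings}
We regard $M_k(N)$ as the space of sections of a line bundle on the compact modular curve $X(N)$.
A {\em formal form} of weight $k$ and level $N$ is a section over the formal neighborhood of the cusps.
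Zeros and divisibility of forms always take the cusps into account.
For a formal form $\xi$ of weight $k$ and $F\in M^!_{2-k}$, put $\{F,\xi\}=a_0(\Av(F\xi))$.
This is a normalized sum of the residues of $F\xi\,d\tau$.

By Serre duality (cf.~\cite[Th.~3.1]{B99}), a principal part of weight $k'$ at the cusps belongs to an element of $M^!_{k'}(N)$
if and only if it pairs to zero with $S_{2-k'}(N)$. Let $E\in M_l(N)$ have no zeros in $\HH$. Applying this to $\xi/E$, we obtain
\begin{equation}
\label{eq:SD}
\{E^{-1}S_{2-k+l}(N),\xi\}=0\quad\Longrightarrow\quad E\mid\xi-h_E\ \text{ for some }h_E\in M_k(N).
\end{equation}
The form $h_E$ is unique if $l>k$.

For $F\in M^!_{-\kappa}$ and $h\in M_\kappa$, put
\[
[F,h]=\frac3\pi\int^{\rm reg}_{\Gamma\backslash\HH}\Av(Fh)\,d\mu=a_0\bigl(E_2\Av(Fh)\bigr).
\]
Here $E_2=1-24q-\cdots$ is the quasimodular Eisenstein series, and the second equality is \cite[Th.~9.2]{B98}.
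As in Lemma~\ref{lem:invariance}, now with $A=0$, this mean value of $Fh$ is invariant under $\GL_2^+(\QQ)$.

\begin{lemma}
\label{lem:pairing}
Let $h\in M_\kappa$.
\begin{enumerate}
\item If $[M^!_{-\kappa},h]=0$, then $h=0$.
\item Let $E\in\Tcal$ and $\vartheta\in M_{4-\kappa}$. If $\vartheta$ or $h$ is a cusp form, then $[E^{-1}\vartheta,h]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $[\,\cdot\,,h]=\{\,\cdot\,,\xi\}$, where $\xi$ is the formal form of weight $\kappa+2$ with expansions
$E_2\cdot(h|\gamma)$, $\gamma\in\Gamma$. Applying \eqref{eq:SD} with $E=\Delta^\nu$ for all large $\nu$, we find $E_2h\in M_{\kappa+2}$.
Since $E_2$ is not modular, $h=0$.

(2) By invariance we may assume $E=1/f$. The average of $\vartheta h$ over $\Gamma_\theta$ vanishes, because $\Gamma_\theta$ has no
non-zero cusp forms of weight $4$.
\end{proof}

\subsection{Comparison along $2$-isogenies}

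\begin{proposition}
\label{prop:tree}
Let $\kappa\in\{-\frac12,0,\frac12\}$. Let $\ell$ be a $\Gamma(N)$-invariant linear form on $M^!_{-\kappa}$ which vanishes on
$E^{-1}S_{4-\kappa}$ for all $E\in\Tcal$. Then $\ell=[\,\cdot\,,h]$ for a unique $h\in M_\kappa(N)$.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the space of such $\ell$. By Lemma~\ref{lem:pairing}, the finite-dimensional space $M_\kappa(N)$ injects into $\mathcal A$.
It suffices to construct a linear injection $\mathcal A\to M_\kappa(N)$.

{\sl Step 1.}\; Each $\ell\in\mathcal A$ vanishes on $S_{-\kappa}\subset fS_{4-\kappa}$.
So on $M^!_{-\kappa}(N)$ it depends only on the terms of exponent $\le0$ at the cusps.
Hence $\ell=\{\,\cdot\,,\xi\}$ there, for a formal form $\xi$ of weight $\kappa+2$ and level $N$, which we choose linearly in $\ell$.
By averaging over $\Gamma(N)$, the equality holds on all of $M^!_{-\kappa}$.
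By \eqref{eq:SD}, for every $E\in\Tcal$ there is a unique $h_E\in M_{\kappa+2}$ with $E\mid\xi-h_E$.
Consequently, for a holomorphic form $u$,
\begin{equation}
\label{eq:cong}
u\mid E,\quad u\mid E'\quad\Longrightarrow\quad u\mid h_E-h_{E'}.
\end{equation}

{\sl Step 2.}\; A {\em frame} is a $\GL_2^+(\QQ)$-translate $(v_1,v_2,v_3)$ of $(\theta_2^4,\theta_3^4,\theta_4^4)$,
each entry being taken up to a scalar. Two entries have no common zero. A permutation of a frame is a frame, since $\Gamma$ induces all
permutations of the standard one. Put $x=\theta_3(2\tau)^2$ and $y=\theta_2(2\tau)^2$. These have weight $1$ and no common zero.
The duplication formulas read
\[
(\theta_2^4,\theta_3^4,\theta_4^4)(\tau)=(4xy,(x+y)^2,(x-y)^2),\qquad
(\theta_4^4,\theta_3^4,\theta_2^4)(2\tau)=(x^2-y^2,x^2,y^2).
\]
We call the second frame a {\em neighbor} $(v_1',v_2',v_3')$ of the first, and transport this notion, with $x$ and $y$, by $\GL_2^+(\QQ)$.
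Up to scalars,
\[
v_1^2=v_2'v_3',\qquad v_2v_3=v_1'^2.
\]
Hence all six products $v_iv_j$, $i\le j$, lie in $\Tcal$. Write $h_{ij}=h_{v_iv_j}$ and $h'_{ij}=h_{v'_iv'_j}$, so that
$h_{11}=h'_{23}$ and $h_{23}=h'_{11}$.

{\sl Step 3.}\; Suppose that $h_{12}=h_{13}$ for some frame. We claim that all six $h_{ij}$ are equal, and that $h'_{12}=h'_{13}$ equals
this common value for a neighbor.

By \eqref{eq:cong}, $h_{23}-h_{12}=h_{23}-h_{13}$ is divisible by $v_2$ and by $v_3$. Its weight is less than $4$, so it is zero.
Next consider $d=h_{11}-h_{23}$. Since $d=h_{11}-h_{12}$, it is divisible by $v_1=4xy$. On the other hand,
\[
d=(h'_{23}-h'_{12})+(h'_{12}-h'_{11})\in v_2'M_\kappa+v_1'M_\kappa,
\]
so $d=x^2b+y^2c$ with $b,c\in M_\kappa$. It follows that $y\mid b$ and $x\mid c$. Since $\kappa<1$, we get $b=c=0$, so $h_{11}=h_{23}$.
By symmetry all six $h_{ij}$ are equal. In particular $h'_{11}=h'_{23}$.
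For $i=2,3$, the form $h'_{1i}-h'_{11}=h'_{1i}-h'_{23}$ is then divisible by $v_1'v_i'$, hence zero. This proves the claim.

{\sl Step 4.}\; Using the standard frame, we send $\ell$ to $(h_{12}-h_{13})/\theta_2^4\in M_\kappa(N)$.
Suppose that this vanishes, and put $h=h_{12}$. For $\nu\ge0$ and $\gamma\in\Gamma$, the frame
$(\theta_2^4,\theta_3^4,\theta_4^4)(2^\nu\tau)|\gamma$ is reached from the standard one by permuting and passing to neighbors.
By Step~3, $\xi-h$ is divisible by $\theta_2(2^\nu\tau)^8|\gamma$.
The order of this form at the cusp $\gamma^{-1}\infty$ tends to infinity with $\nu$.
Hence $\xi=h$, and $\ell=0$ by the residue theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}
Put $\kappa=n/2-1$. For a $G$-map $\beta\colon\Scal(V)\to M_\kappa$, define a $G$-invariant linear form on $\Fcal(V)$ by
\[
\ell_\beta(F\otimes\varphi)=[F,\beta(\varphi)].
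\]
Let $\Ncal^\perp=\{h\in M_\kappa\mid[\Ncal,h]=0\}$. This $G$-module contains $S_\kappa$ by Lemma~\ref{lem:pairing}~(2).

\begin{lemma}
\label{lem:dual}
Let $n\le3$, and let $\sigma$ be a linear form on $I(\Fcal(V))$ vanishing on $\Pcal(V)$.
Then $\sigma\circ I=\ell_\beta$ for a $G$-map $\beta\colon\Scal(V)\to\Ncal^\perp$.
\end{lemma}

\begin{proof}
For fixed $\varphi$, the linear form $F\mapsto\sigma(I(F\otimes\varphi))$ is invariant under some $\Gamma(N)$.
It vanishes on $\Ncal$ by Proposition~\ref{prop:span}. Since $\dim W=10-n\ge7$, Proposition~\ref{prop:basis} shows that $\Ncal$ contains
all $E^{-1}S_{4-\kappa}$. By Proposition~\ref{prop:tree}, this linear form is $[\,\cdot\,,\beta(\varphi)]$ with $\beta(\varphi)\in\Ncal^\perp$.
By Lemmas~\ref{lem:pairing}~(1) and \ref{lem:invariance}, $\beta$ is linear and $G$-equivariant.
\end{proof}

\subsection{The case $n\le2$}
By Lemma~\ref{lem:rational}, it suffices to show that $\beta=0$ in Lemma~\ref{lem:dual}. For $n=1$ this holds because $M_{-1/2}=0$.

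Let $n=2$. Then $\beta(\varphi)$ is the constant $\sigma(I(1\otimes\varphi))$.
If $V$ contains an isotropic plane, then $W\cong\II_{0,8}\otimes\QQ$. So $\theta_2^4\theta_4^4\in\Theta(W)$ and $1\in\Ncal$, whence $\beta=0$.
Otherwise the arithmetic quotients of $\Omega_V^+$ are compact or have only zero-dimensional boundary components.
Now $I(1\otimes\varphi)=I(1\otimes\Av\varphi)$, and $\Av\varphi$ is a linear combination of integer-valued invariants.
These lift to automorphic forms without zeros or poles, which are constant by compactness or by the Koecher principle.
Hence $I(1\otimes\varphi)=0$, and again $\beta=0$.

\subsection{The case $n\ge3$}

\begin{lemma}
\label{lem:obstruction}
Let $n\ge3$ and let $\beta\colon\Scal(V)\to\Ncal^\perp$ be a $G$-map.
\begin{enumerate}
\item For $\Gamma$-invariant $\FF=\sum c_mq^m\in\Fcal(V)$, we have
$\frac{\kappa}{12}\,\ell_\beta(\FF)=\sum_{m>0}m\,a_m(\beta(c_{-m}))$.
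\item If $\FF\in\Fcal(V)$ and $I(\FF)\in\Pcal(V)$, then $\ell_\beta(\FF)=0$.
\item If $\beta(\Scal_L)\ne0$, then some Borcherds product of $L$ is not a $\Phi$-monomial.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\FF=\sum F_i\otimes\varphi_i$. The form $\sum F_i\cdot(q\frac d{dq}-\frac\kappa{12}E_2)\beta(\varphi_i)$ is weakly holomorphic
of weight $2$ for $\Gamma$. So its constant term vanishes, which is the assertion.

(2) Since $\ell_\beta$ kills $\Ncal\otimes\Scal(V)$, we may assume by \eqref{eq:upper} that $I(\FF)=0$. We may also assume that $\FF$ is $\Gamma$-invariant.
Put $\ell_m(\varphi)=m\,a_m(\beta(\varphi))$. Since $\dim V/2=\kappa+2$, \eqref{eq:Weil} gives
$\ell_{a^2m}(\varphi)=\ell_m(\varphi(a\,\cdot\,))$ for $a\in\QQ_{>0}$. So the sum in (1) equals
\[
\sum_{m\ \text{squarefree}}\ell_m(\varphi_m),\qquad\varphi_m=\sum_{a\in\QQ_{>0}}c_{-a^2m}(a\,\cdot\,).
\]
As $I(\FF)$ has no singularities, \eqref{eq:mult} shows that $\varphi_m$ vanishes at the rational points of the quadric $Q=m$.
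By strong approximation for indefinite forms in at least four variables \cite[Ch.~9]{Ca}, it vanishes at all its $\Af$-points.
Since $\varphi_m$ has compact support, there is $N$ such that $Q(x)-m\notin N\ZZ$ whenever $\varphi_m(x)\ne0$.
So the functions $e^{2\pi ib(Q-m)}\varphi_m$, which depend periodically on $b\in N^{-1}\ZZ$, have average zero.
By \eqref{eq:Weil}, $\ell_m$ takes the value $\ell_m(\varphi_m)$ on each of them. Hence $\ell_m(\varphi_m)=0$.

(3) By Lemma~\ref{lem:pairing}~(1), $\ell_\beta$ is non-zero on $M^!_{-\kappa}\otimes\Scal_L$.
It is therefore non-zero on a $\Gamma$-invariant element with integer-valued coefficients.
The corresponding Borcherds product is not a $\Phi$-monomial by (2).
\end{proof}

By Lemma~\ref{lem:obstruction}~(3), the next lemma finishes the proof of Theorem~\ref{thm:main}.

\begin{lemma}
If $n\ge3$, there is a non-zero $G$-map $\Scal(V)\to S_\kappa$.
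\end{lemma}

\begin{proof}
For a positive integer $d$, let $\pi=\bigotimes_p\pi_p\subset S_\kappa$ be an irreducible summand of the unitary representation generated by
$\eta(24d\tau)^{n-2}$. No $\pi_p$ is trivial, because $\pi$ has a non-zero Fourier coefficient of positive exponent.

We use the conservation relation \cite{SZ} for $\SL_2$ and its metaplectic cover. The quadratic spaces $Y$ over $\QQ_p$ with the discriminant
and the parity of dimension of $V_p=V\otimes\QQ_p$ form two Witt towers. In each tower, $\pi_p$ is a quotient of $\Scal(Y)$ from some dimension on,
and these two first dimensions add up to $8$.
Suppose that $\pi_p$ is not a quotient of $\Scal(V_p)$. Its first dimension in the tower of $V_p$ is then at least $n+4\ge7$.
Since $\pi_p$ is non-trivial, it follows that $n=3$ and that $\pi_p$ is a quotient of $\Scal(Y_p)$, where $Y_p$ is a line in the other tower.
In particular $V_p$ has Witt index $1$, which happens for only finitely many $p$.
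Choose $d$ not represented by $(Y_p,Q)$ for any of these $p$. Then the case just described cannot occur, because for $n=3$ the representation $\pi$
has a non-zero Fourier coefficient with exponent in $d\,\QQ^{\times2}$.

We thus have surjections $\beta_p\colon\Scal(V_p)\to\pi_p$ for all $p$. Fix a lattice $L\subset V$.
For almost all $p$, the $\SL_2(\ZZ_p)$-invariants of $\pi_p$ form a line, and those of $\Scal(V_p)$ are spanned by the $O(V_p)$-translates of
$1_{L\otimes\ZZ_p}$ (\cite{Ho}; the proof of Lemma~\ref{lem:invariants} applies).
After composing with an element of $O(V_p)$ and rescaling, $\beta_p$ sends $1_{L\otimes\ZZ_p}$ to the distinguished vector of $\pi_p$.
Then $\bigotimes_p\beta_p$ is the required map.
\end{proof}

\section{The case of dimension three}
\label{sec:three}
Let $n=3$, so that $\kappa=1/2$. For a squarefree $d>0$, let $\Theta_d$ be the space of theta series of the line with $Q(x)=dx^2$.
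By Serre--Stark \cite{SS}, $M_{1/2}=\bigoplus_d\Theta_d$. The $G$-module $\Theta_d$ is isomorphic to the space of even Schwartz functions on $\Af$.
Each local Weil representation of a line is the sum of its even and odd parts, which are irreducible.
So $\Theta_d$ is the direct sum of irreducible modules $\Theta_d^\Sigma$, where $\Sigma$, the set of primes at which the function is odd,
is finite of even cardinality. The summands with $\Sigma\ne\emptyset$ are cuspidal.

Let $d_V$ be the squarefree integer in the square class of $2|\det V|$.
Let $M^0\subset M_{1/2}$ be the sum of all the $\Theta_d^\Sigma$ except $\Theta_{d_V}^\emptyset$.

\begin{theorem}
\label{thm:criterion}
Let $n=3$, and let $\Psi$ be a Borcherds product with $-4\log\|\Psi\|=I(\FF)$, where $\FF=\sum c_mq^m$ is $\Gamma$-invariant.
Then $\Psi$ is a $\Phi$-monomial if and only if
\[
\sum_{m>0}m\,a_m(\beta(c_{-m}))=0\quad\text{for every $G$-map }\beta\colon\Scal(V)\to M^0.
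\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:rational}, \ref{lem:dual} and \ref{lem:obstruction}, it suffices to prove $\Ncal^\perp=M^0$.
The products of elements of $\Theta(W)$ and $\Theta_d$ span $\Theta(W_d)$, where $W_d=W\oplus\langle-2d\rangle$ has dimension $8$.
The determinant of $W_d$ is a square exactly when $d=d_V$.

Let $d\ne d_V$, $\vartheta\in\Theta(W)$ and $h\in\Theta_d$. The average over $\Gamma_\theta$ of any $\GL_2^+(\QQ)$-translate of $\vartheta h$
is $\theta_\psi$ for a $\Gamma_\theta$-invariant $\psi\in\Scal(W_d(t))$ and some $t$. Each $\psi|\gamma$, $\gamma\in\Gamma$, is $\Gamma(2)$-invariant.
For sufficiently divisible $N$, the group $\Gamma(2)\cap\Gamma_0(N)$ multiplies its value at $0$ by the quadratic character of $\det W_d$,
which is non-trivial. So $(\psi|\gamma)(0)=0$. Thus $\theta_\psi$ is a cusp form of weight $4$ for $\Gamma_\theta$, hence zero.
As in Lemma~\ref{lem:pairing}~(2), we get $h\in\Ncal^\perp$. Since also $S_{1/2}\subset\Ncal^\perp$, we have $M^0\subset\Ncal^\perp$.

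For $d=d_V$, Lemma~\ref{lem:Eisenstein}~(2) gives $\Ecal_N\in\Theta(W_d)$ with trivial character.
Its averages over $\Gamma_0(2)$ and over $\Gamma$ span the forms of weight $4$ for $\Gamma_0(2)$. Hence $1/f\in\Theta(W_d)$.
Writing $1/f=\sum\vartheta_ih_i$ with $\vartheta_i\in\Theta(W)$ and $h_i\in\Theta_d$, we get $\sum[f\vartheta_i,h_i]=1$.
So $\Ncal^\perp\ne M_{1/2}$. Since $M_{1/2}/M^0$ is irreducible, $\Ncal^\perp=M^0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:para}]
Put $L=\UU\oplus\UU\oplus\langle-2t\rangle$, $V=L\otimes\QQ$ and $V_0=\langle-2t\rangle\otimes\QQ$. Then $\Theta(V_0)=\Theta_{d_V}$.
We identify $\Scal_L$ with the functions on $\ZZ/2t\ZZ$ and put $\vartheta(\varphi)=\sum_{x\in\ZZ}\varphi(x)q^{x^2/4t}$.

A $\Gamma$-map $\Scal_L\to M_{1/2}$ is a vector-valued form of weight $1/2$ of the same type as $\vartheta$.
Such forms are spanned by the images of the theta series of index $t/e^2$, $e^2\mid t$, under the Atkin--Lehner involutions and the
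index-raising operator $U_e$ (\cite[p.~130]{SkZ}, \cite[Lemma~4.1]{BS}). In particular, their values lie in $\vartheta(\Scal_L)$.
If $t$ is $1$ or a prime power, an even function on $\ZZ/2t\ZZ$ is even at each prime, so $\vartheta(\Scal_L)\subset\Theta_{d_V}^\emptyset$.
Hence every $\beta$ in Theorem~\ref{thm:criterion} vanishes on $\Scal_L$, and all Borcherds products of $L$ are $\Phi$-monomials.

Now let $p\ne p'$ be primes dividing $t$. Let $P$ be an isotropic plane in $(\UU\oplus\UU)\otimes\QQ$.
Integration over $P\otimes\Af$ is invariant under multiplication by $e^{2\pi ibQ}$ and under the Fourier transform of $(\UU\oplus\UU)\otimes\Af$.
So it defines a $G$-map $\Scal(V)\to\Scal(V_0)$. Let $s_p$ be the sign change of $V_0\otimes\Af$ at $p$.
Composing with $(1-s_p)(1-s_{p'})$ and with the theta map, we obtain a $G$-map $\beta\colon\Scal(V)\to S_{1/2}$.
On $\Scal_L$ it equals $\vartheta\circ(1-s_p)(1-s_{p'})$. Neither $s_p(1)$ nor $s_{p'}(1)$ is $\pm1$ in $\ZZ/2t\ZZ$.
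So the image of the characteristic function of the class of $1$ has a positive coefficient at $q^{1/4t}$.
Lemma~\ref{lem:obstruction}~(3) gives the result.
\end{proof}

\section{Kummer surfaces of product type}
\label{sec:Kummer}

\subsection{Proof of Theorem~\ref{thm:explicit}}
We recall the description in \cite[Sect.~6.1]{KMY}. The odd $\gamma$ are the six classes of odd norm in $\KK^\vee/\KK$, where
$\KK=\UU(2)\oplus\UU(2)$. Fix $\mathbf r\in\EE_8(2)^\vee$ with $\mathbf r^2=-1$. Then $\Phi_\gamma^2$ is the value of $\Phi^2$, for the lattice
$\ZZ(\gamma,\mathbf r)+\KK\oplus\EE_8(2)\cong\LAM$, at the point $\frac12(-\tau\tau',1,\tau,\tau')$ of $\KK\otimes\mathbf C$.

The group $\SL_2(\ZZ)^2$ acts on $\KK\cong\ZZ^2\otimes\ZZ^2$ by isometries, compatibly with its action on $(\tau,\tau')$.
So it permutes the $\Phi_\gamma^2$ through the slash action of weight $(8,8)$.
The odd classes correspond to the invertible $2\times2$ matrices modulo $2$, so the second factor alone permutes them transitively.

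Put $z=e^{\pi i\tau}$ and $z'=e^{\pi i\tau'}$. By \cite[Lemmas~6.4 and~6.12]{KMY}, each odd $\Phi_\gamma^2$ is a convergent power series in $z,z'$,
and for $\gamma_0=(0,0,\frac12,\frac12)$,
\[
\Phi_{\gamma_0}^2=2^{16}(z-z')^4(1+\text{higher terms}).
\]
Thus $\Phi_{\gamma_0}^2$ is a holomorphic section of $\mathcal O(4,4)$ on $X(2)\times X(2)=\mathbf P^1\times\mathbf P^1$ which vanishes to order $4$
on the diagonal. Write $u_i'=u_i(\tau')$. Since $u_1=16z+\cdots$ and $u_2=-1+\cdots$, we get
\[
\Phi_{\gamma_0}^2=(u_1u_2'-u_2u_1')^4=\theta_3(\tau)^{16}\theta_3(\tau')^{16}\bigl(\lambda(\tau)-\lambda(\tau')\bigr)^4.
\]
The group $\SL_2(\ZZ)$ induces all permutations of $(u_1',u_2',u_3')$ up to a common sign. This gives the six functions.

The function $\Delta(\tau)\Delta(\tau')(j(\tau)-j(\tau'))$ is a binary sextic in $(u_1,u_2)$, which is divisible by the six forms $u_1u_b'-u_2u_a'$.
From $\Delta=2^{-8}(u_1u_2u_3)^2$, $u_1+u_2+u_3=0$ and $j\Delta=(u_1^2+u_1u_2+u_2^2)^3$, its coefficient of $u_1^6$ is $\Delta(\tau')$. Hence
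\[
\prod_{a\ne b}(u_1u_b'-u_2u_a')=2^8\Delta(\tau)\Delta(\tau')\bigl(j(\tau)-j(\tau')\bigr).
\]
This proves the theorem. \qed

Since $\prod_{\gamma\,{\rm even}}\Phi_\gamma^2=2^{96}\Delta(\tau)^6\Delta(\tau')^6$, Theorem~\ref{thm:explicit} implies \eqref{eq:KMY}.

\subsection{Open problems}

\noindent\textit{Problem $1$.}
All Enriques surfaces in \eqref{eq:KMY} have the same $K3$ cover, whereas the lattices $\iota_i(V)\cap\LAM$ in our proof are only rationally similar.
For $n\le2$, can one always take the quotients of a single family of $K3$ surfaces in \eqref{eq:monomial}?

\smallskip
\noindent\textit{Problem $2$.}
For $n\ge4$ we have proved only the necessary condition of Lemma~\ref{lem:obstruction}~(2). Which Borcherds products are $\Phi$-monomials in this range?

\section*{Appendix: A property of unimodular lattices}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\renewcommand{\theequation}{A.\arabic{equation}}
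\setcounter{theorem}{0}
\setcounter{equation}{0}

We keep the notation of Sect.~\ref{sec:pullback}; note that $\dim W\le9$.
The relation \eqref{eq:grid} below is a lattice version of the multiplicative symmetries of Heim--Murase \cite{HeM}.

\begin{lemma}
\label{lem:moving}
\begin{enumerate}
\item If $\phi\in\Ucal$ vanishes at all short vectors of $W$, then $\phi$ is a linear combination of functions $1_M$ with $M$ good.
\item Some unimodular lattice in $\XX$ has exactly one pair of short vectors in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\sl Step 1.}\; Let $K_p$ be a unimodular $\ZZ_p$-lattice in $\XX\otimes\QQ_p$.
Let $x,y\in p^{-1}K_p$ be linearly independent modulo $K_p$, with $x^2,y^2,\langle x,y\rangle\in\ZZ_p$.
Let $C$ be the dual lattice of $K_p+\ZZ_px+\ZZ_py$. Then $C^\vee/C\cong(\ZZ/p\ZZ)^4$ has a basis $x,y,x^*,y^*$, where $x^*,y^*$ is the basis of
$K_p/C$ dual to $px,py$. In the corresponding coordinates, $p\langle\cdot,\cdot\rangle$ modulo $p$ is the polar form of $aa^*+bb^*$.
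The zero set of this quadratic form contains two rulings of $p+1$ planes, and each of its non-zero vectors lies on exactly one plane of each ruling.
The inverse images of these planes are unimodular lattices $Y_0=K_p,Y_1,\dots,Y_p$ and $Y_0',\dots,Y_p'$, and
\begin{equation}
\label{eq:grid}
\sum_{i=0}^p1_{Y_i}=\sum_{i=0}^p1_{Y_i'}.
\end{equation}
We apply this to global lattices by changing only their $p$-components.

{\sl Step 2.}\; Let $r$ be short and let $\phi\in\Ucal$ satisfy $\phi(r)=0$. We claim that $\phi$ is a combination of functions $1_M$ with $r\notin M$.
It suffices to treat $\phi=1_M-1_{M'}$ with $r\in M\cap M'$ and $M\ne M'$.
Choose a prime $p$ and $x\in M'\smallsetminus M$ with $px\in M$. The Kneser neighbor
\[
M''=\{v\in M\mid\langle v,x\rangle\in\ZZ\}+\ZZ x
\]
is unimodular and contains $M\cap M'$ and $x$. By induction on $[M':M\cap M']$, we may assume $M'=M''$.

Adding a multiple of $r$ to $x$, we may assume $x\perp r$. Put $K_p=M\otimes\ZZ_p$.
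Choose $v\in r^\perp\cap K_p$ with $\langle px,v\rangle=1$. Then $r,px,v$ span a unimodular sublattice of $K_p$.
Its complement is unimodular of rank $9$, hence diagonalizable, and it contains a vector $v'$ with $v'^2=1$ (also for $p=2$).
We apply Step~1 to $x$ and $y=(r+v')/p$. As $\langle r,y\rangle=-1/p$, the class of $r$ in $C^\vee/C$ spans the line of $y^*$.
The two planes through this line are spanned by $x^*,y^*$ and by $x,y^*$, and they give $M$ and $M'$.
The other lattices in \eqref{eq:grid} do not contain $r$, which proves the claim.

{\sl Step 3.}\; Let $\Sigma$ be a finite set of unimodular lattices, $K$ their sum, and $R$ the finite set of short vectors of $K\cap W$.
Let $p$ be a large prime. Then all lattices in $\Sigma$ have the same $p$-component $K_p$, and non-proportional vectors of $R$ are independent modulo $p$.
Call an isotropic line of $K/pK$ {\em bad} if it is spanned by $pw$ for a short $w\in W\cap p^{-1}K$, or if it is orthogonal to two
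non-proportional vectors of $R$.

The definite lattice $K\cap W$ has rank at most $9$, so it has $O(p^8)$ vectors of norm $-p^2$.
The bad lines of the second kind lie on a bounded number of quadrics in projective spaces of dimension $9$, so their number is also $O(p^8)$.
The number of all isotropic lines is asymptotic to $p^{10}$. By Witt's theorem, each lies on the same number of totally isotropic planes,
and a plane contains $p+1$ lines. So for large $p$ there is a totally isotropic plane $P$ without bad lines.
Lift a basis of $P$ to vectors $px,py\in K_p$ spanning a totally isotropic sublattice. Then \eqref{eq:grid} gives
\begin{equation}
\label{eq:move}
1_{K_p}=\sum_Y\pm1_Y,
\end{equation}
where $Y$ runs over $2p+1$ lattices different from $K_p$.

For $M\in\Sigma$, let $M^Y$ be obtained by replacing its $p$-component by $Y$. Let $w\in M^Y\cap W$ be short.
Then $w\in K$, since otherwise $pw$ would span a bad line of $P$. Thus $w\in R\cap Y\cap M$.
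If $v\in Y\smallsetminus K_p$, then $pv$ spans a line of $P$ orthogonal to $R\cap Y$. Hence $R\cap Y$ consists of at most one pair $\pm r_Y$.

{\sl Step 4.}\; To prove (1), fix an expression of $\phi$ by unimodular lattices.
For each short $r\in W$ lying in one of these lattices, fix by Step~2 another expression whose lattices avoid $r$.
For the remaining short $r\in W$, the first expression already has this property.
Apply Step~3 to the set $\Sigma$ of all lattices in these expressions.
Write $\phi=\phi^{(p)}\otimes1_{K_p}$. By \eqref{eq:move}, $\phi=\sum_Y\pm\phi^{(p)}\otimes1_Y$.
Expand $\phi^{(p)}\otimes1_Y$ using an expression which avoids $r_Y$, or any expression if $R\cap Y=\emptyset$.
All the lattices $M^Y$ which occur are then good.

To prove (2), take $\Sigma=\{M_0\}$, where $M_0=\II_{2,6}\oplus\II_{0,4}$, and a short $r\in\II_{0,4}$.
By \eqref{eq:move}, $r$ lies in some $Y$. The only short vectors of $M_0^Y\cap W$ are then $\pm r$.
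\end{proof}

\end{document}
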